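# Concurrent Strategies as Ordered Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquet and Winskel recently stated that the weak strategies on a concurrent game with symmetry are exactly the pre-strategies inducing a Street fibration of Scott categories, and asked for a similar description of strong strategies. We show that the statement fails over a game with four moves and trivial symmetry. Moreover, no property of the induced functor can describe either class of strategies.

Our first contribution is a characterization of both classes over arbitrary games. Weak strategies are the Street fibrations, and strong strategies the Grothendieck fibrations, whose lifts can be chosen monotonically with respect to inclusion. Our second contribution determines exactly the games over which the original statement holds. The answer is an acyclicity condition in the spirit of Vorob'ev's theorem, and it applies to games of any cardinality and with any symmetry.

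## 1 Introduction

In the concurrent games of Rideau and Winskel [RW11], a game is an event structure with polarity, and a pre-strategy is a map into it. A pre-strategy counts as a strategy when composition with copycat leaves it unchanged. Without symmetry, this happens exactly for the discrete fibrations over the Scott order of the game [Win13, CCRW17].

Once games carry a symmetry [Win07], "unchanged" can mean unchanged up to strong equivalence or up to weak equivalence. This gives *strong* and *weak* strategies. Castellan, Clairambault and Winskel [CCW14] found sufficient conditions for being a strong strategy. Paquet and Winskel [PW26] then stated that a pre-strategy $\sigma:S\to A$ is a weak strategy if and only if the functor $\mathscr C(\sigma)$ between Scott categories is a Street fibration. They left a fibrational description of strong strategies as an open problem.

### 1.1 Local lifts and global maps

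A fibration supplies one lift at a time. An equivalence of pre-strategies requires a map of event structures, whose value on an event must be the same in every configuration containing that event. The first does not imply the second. In §4 we exhibit two pre-strategies with *isomorphic* functors, both of them Grothendieck fibrations. One is a strong strategy and the other is not even a weak strategy.

The second pre-strategy is the Popescu–Rohrlich box [PR94], and its defect is the absence of a global section, as in Abramsky and Brandenburger's account of contextuality [AB11]. A related gap appears in the work of Staton and Winskel [SW10], whose equivalence with presheaves holds on a subcategory of event structures with symmetry.

What the Scott category forgets is the inclusion order. Restoring it gives the correct characterization: strategies are the fibrations whose cleavage is monotone. The idea of reading a fibration internally, here in posets, is due to Street [Str74, Str80].

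### 1.2 Games over which local lifts suffice

It is then natural to ask over which games every Street fibration is a strategy. For finite hypergraphs, local consistency implies global consistency precisely in the acyclic case, by theorems of Vorob'ev [Vor62] and of Beeri, Fagin, Maier and Yannakakis [BFMY83]. We prove an analogue in the presence of causality, polarity and symmetry. Polarity changes the answer: an Opponent move followed by two concurrent Player moves is already an obstruction, even in a game without conflict.

### 1.3 Contributions and outline

The main results are Theorem 5.3, which characterizes weak and strong strategies, and Theorem 6.2, which classifies the games over which Street fibrations are strategies. Theorem 4.3 shows that some structure beyond the functor $\mathscr C(\sigma)$ is unavoidable, and Proposition 5.1 says what the Street condition by itself expresses.

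We introduce ordered fibrations in §2 and compute the composite with copycat in §3. The counterexample is in §4, the characterizations in §5, and the classification in §6. In §7 we check that thin strategies remain strategies. Two longer arguments are placed in the appendices.

## Preliminaries on event structures

We use event structures $(E,\le,\mathrm{Con})$ with finite causes and a general consistency predicate, as in [PW26]. Configurations are finite. We write $[X]$ for the down-closure of $X$, $[e]$ for that of an event, and $[e)=[e]\setminus\{e\}$. Two events are *concurrent* if they are consistent and incomparable.

A *map* is a total function that preserves configurations and is injective on each of them. It reflects the order on each configuration. A map $h$ is *rigid* if it also preserves the order; equivalently, every sub-configuration of $hx$ is the image of a sub-configuration of $x$. It is *open* if it is rigid and every extension $hx\subseteq z$ is the image of an extension of $x$.

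We often build maps by **gluing**. Suppose that for each configuration $x$ of $E$ we have a bijection $b_x$ from $x$ onto a configuration of $D$, and that $x_1\subseteq x_2$ implies $b_{x_1}\subseteq b_{x_2}$. Then $e\mapsto b_{[e]}(e)$ is a map $E\to D$ that restricts to each $b_x$.

## 2 The ordered Scott category

A *symmetry* on an event structure is a family of bijections between configurations, themselves called symmetries and written $\theta:x\cong x'$. The family contains the identities and is closed under composition, inverse, and restriction to sub-configurations. Each $\theta$ must also extend to any configuration containing $x$. Symmetries are order-isomorphisms.

Events have a polarity, which maps and symmetries preserve. We write $x^+$ for the set of positive events of $x$, and $\subseteq^+$, $\subseteq^-$ for extensions by positive and by negative events. Maps between event structures with symmetry preserve symmetries. We write $h\sim h'$ if every bijection $hx\to h'x$, $h(e)\mapsto h'(e)$, is a symmetry.

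A *game* $A$ is an event structure with polarity and symmetry, and a *pre-strategy* is a map $\sigma:S\to A$ of such. A *weak equivalence* between $\sigma:S\to A$ and $\tau:S'\to A$ consists of maps $l:S\to S'$ and $r:S'\to S$ with
$$rl\sim\mathrm{id},\qquad lr\sim\mathrm{id},\qquad \tau l\sim\sigma,\qquad\sigma r\sim\tau .$$
It is *strong* if the last two relations are equalities.

The *Scott category* $\mathscr C(E)$ of [CCW14] has the configurations as objects. Its morphisms $f:y\to z$ are the partial bijections of the form
$$y\supseteq^- w\cong u\subseteq^+ z ,$$
composed as partial functions. So every positive event of $y$ is in the domain of $f$, and every negative event of $z$ is in its range. The isomorphisms are the symmetries. A map $h$ induces a functor $\mathscr C(h)$, which is faithful and reflects isomorphisms, and $h\sim h'$ induces a natural isomorphism.

**Lemma 2.1.** *The functor $\mathscr C(h)$ is full if $h$ is rigid and reflects symmetries. If $\mathscr C(h)$ is an equivalence, then $h$ is rigid and reflects symmetries.*

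*Proof.* For the first claim, lift $w$ and $u$ by rigidity and the bijection between them by reflection.

For the second, reflection follows from fullness. Let $z\subseteq hx$ omit a single event, and choose a symmetry $hx'\cong z$. If the event is positive, then $hx'\cong z\subseteq^+hx$ is the image of a morphism, whose range is a sub-configuration of $x$ over $z$. If it is negative, use the domain of the morphism over $hx\supseteq^-z\cong hx'$. Removing events one at a time gives rigidity. ∎

For morphisms $f_i:y_i\to z_i$, we write $f_1\subseteq f_2$ if $y_1\subseteq y_2$, $z_1\subseteq z_2$, and the graph of $f_1$ is contained in that of $f_2$. Composition is monotone for this order. Tuples are always ordered componentwise.

**Definition 2.2.** Let $\sigma:S\to A$ be a pre-strategy. A *problem over $y$* is a pair $(x,f)$, with $x\in\mathscr C(S)$ and $f:y\to\sigma x$ in $\mathscr C(A)$. A *pseudo-lift* of it is a pair $(g:x'\to x,\ \theta:\sigma x'\cong y)$ with $\sigma g=f\theta$. The pseudo-lift is *strict* if $\theta$ is an identity.

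We call $\sigma$ a *Street fibration* if every problem has a pseudo-lift with $g$ cartesian for $\mathscr C(\sigma)$. We call it a *Grothendieck fibration* if these pseudo-lifts can be taken strict. In either case the fibration is **ordered** if the pseudo-lifts can be chosen so that
$$(x_1,f_1)\subseteq(x_2,f_2)\quad\Longrightarrow\quad(g_1,\theta_1)\subseteq(g_2,\theta_2).$$

In a Street fibration every morphism $g$ of $\mathscr C(S)$ is cartesian. Indeed, $g$ factors through a cartesian pseudo-lift of $\sigma g$ by a morphism over an isomorphism, and such a morphism is invertible.

**Lemma 2.3.** *Street fibrations and ordered Street fibrations are closed under weak equivalence. Ordered Grothendieck fibrations are closed under strong equivalence.*

*Proof.* Let $l,r$ be a weak equivalence between $\sigma$ and a Street fibration $\tau$. Then $\mathscr C(l)$ is an equivalence and $\mathscr C(\tau)\mathscr C(l)\cong\mathscr C(\sigma)$, so $\sigma$ is a Street fibration.

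Suppose $\tau$ is ordered. Given a problem $(x,f)$ for $\sigma$, take the chosen pseudo-lift $(k:c\to lx,\ \theta)$ of $y\xrightarrow{f}\sigma x\cong\tau lx$. Then
$$\big(\,rc\xrightarrow{rk}rlx\cong x,\quad\sigma rc\cong\tau c\xrightarrow{\theta}y\,\big)$$
is a pseudo-lift of $(x,f)$. The unnamed symmetries come from homotopies and are given eventwise, so this choice is monotone. It is strict if $\theta$ is an identity and $\sigma r=\tau$. ∎

## 3 Composition with copycat

As in [PW26, §6], we work with pre-strategies on a single game. Such a $\sigma$ is a *weak* (resp. *strong*) *strategy* if the canonical map $\lambda_\sigma:\sigma\to cc_A\odot\sigma$ is part of a weak (resp. strong) equivalence. The other unit law, at the empty game, compares $\sigma$ with its saturation and adds no condition; see Corollary 5.4.

For a problem $(x,f)$ over $y$, let $x_0$ be the down-closure of the set of $s\in x$ with $\sigma s\in f(y^+)$. Put
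$$\mathrm{red}(x,f)=\big(x_0,\ f\cap(y\times\sigma x_0)\big).$$
This is again a problem over $y$. We call $(x,f)$ *reduced* if $x_0=x$. Reduction is monotone. For a reduced problem $c=(x,f)$ over $y$ and a morphism $g:y'\to y$, put
$$c\cdot g=\mathrm{red}(x,fg).$$
Since $fg(y'^+)\subseteq f(y^+)$, we have $\mathrm{red}(x,f)\cdot g=\mathrm{red}(x,fg)$ for every problem $(x,f)$. Hence $\cdot$ is a right action, monotone in both arguments.

For reduced problems over the same $y$, write $(x,f)\approx(x',f')$ if $f'=\sigma(\varphi)f$ for some symmetry $\varphi:x\cong x'$. This is an equivalence relation. Restricting $\varphi$ shows that the action respects it.

The next lemma extends a computation of [CCRW17] to games with symmetry. It is proved in Appendix A.

**Lemma 3.1.** *The pre-strategy $cc_A\odot\sigma$ is strongly equivalent to a pre-strategy $\hat\sigma:\hat S\to A$ with the following description.*

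- *Its configurations over $y$ are the reduced problems over $y$, and they are ordered by $\subseteq$.*
- *There is a symmetry $c'\cong c$ over a symmetry $\psi$ of $A$ if and only if $c'\approx c\cdot\psi$.*
- *The map $\lambda_\sigma$ becomes the map $\lambda:S\to\hat S$ given by $\lambda x=\mathrm{red}(x,\mathrm{id}_{\sigma x})$, and $\hat\sigma\lambda=\sigma$.*

**Lemma 3.2.** *There is a morphism $c'\to c$ in $\mathscr C(\hat S)$ over $g$ if and only if $c'\approx c\cdot g$. Consequently $\hat\sigma$ is an ordered Grothendieck fibration.*

*Proof.* Let $c=(x,f)$ lie over $y$. We examine the generating morphisms; symmetries are covered by Lemma 3.1.

If $g$ is $y'\subseteq^+y$, then $c\cdot g\subseteq c$ by monotonicity. By local injectivity, $c\cdot g$ is the only sub-configuration of $c$ over $y'$.

If $g$ is $y'\supseteq^-y$, then $c\cdot g$ has the same $x$ and the same graph as $c$, so it contains $c$. It is the only extension $(x',f')$ of $c$ over $y'$. Indeed $y'^+=y^+$ forces $x'=x$. No new event can be in the domain of $f'$, because the negative events of $\sigma x$ are already in the range of $f$.

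Thus each generator $c'\to c$ over $g$ satisfies $c'\approx c\cdot g$, and this property is closed under composition. Conversely, factor any $g$ into generators and lift them by the action. This gives a morphism $c\cdot g\to c$, which we may precompose with $c'\approx c\cdot g$.

If $c'\approx c\cdot g$ and $c''\approx c\cdot gk$, then $c''\approx c'\cdot k$. So all morphisms are cartesian. The strict lifts $c\cdot g\to c$ are monotone because the action is. ∎

## 4 A fibration that is not a strategy

**Lemma 4.1.** *Let $A$ have trivial symmetry and only negative events, and let $\sigma:S\to A$ be open. Equip $S$ with all bijections between configurations that $\sigma$ sends to identities. Then $\mathscr C(\sigma)$ is fully faithful and surjective on objects, hence a Grothendieck fibration. Moreover $\sigma$ is a weak strategy if and only if it is a strong strategy, if and only if it has a section.*

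*Proof.* These bijections restrict by rigidity and extend by openness, so they form a symmetry. The first claim follows from Lemma 2.1 and openness.

The only reduced problem over $y$ is $(\emptyset,\ y\to\emptyset)$. Hence $\hat\sigma=\mathrm{id}_A$ and $\lambda=\sigma$. A pseudo-inverse $r:A\to S$ satisfies $\sigma r\sim\mathrm{id}_A$, which means $\sigma r=\mathrm{id}_A$. Conversely, every section $r$ satisfies $r\sigma\sim\mathrm{id}_S$. ∎

**Example 4.2.** Let $A$ have four negative events $a_0,a_1,b_0,b_1$, no causal links, trivial symmetry, and the conflicts $a_0\,\#\,a_1$ and $b_0\,\#\,b_1$.

For $\epsilon\in\mathbb Z/2$, let $S_\epsilon$ have eight negative events $(a_i,u)$ and $(b_j,v)$, where $u,v\in\mathbb Z/2$, and no causal links. Its configurations are the empty set, the singletons, and the pairs
$$\{(a_i,u),(b_j,v)\}\quad\text{with}\quad u+v=\epsilon\, ij .$$
The projection $\sigma_\epsilon:S_\epsilon\to A$ is open, since the equation can be solved for either of $u,v$ given the other. We give $S_\epsilon$ the symmetry of Lemma 4.1.

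**Theorem 4.3.** *The pre-strategy $\sigma_0$ is a strong strategy and $\sigma_1$ is not a weak strategy. Yet $\mathscr C(\sigma_0)$ and $\mathscr C(\sigma_1)$ are Grothendieck fibrations, isomorphic over $\mathscr C(A)$. Hence no isomorphism-invariant property of $\mathscr C(\sigma)$ characterizes weak strategies or strong strategies.*

*Proof.* A section of $\sigma_\epsilon$ consists of bits $u_0,u_1,v_0,v_1$ with $u_i+v_j=\epsilon\,ij$ for all $i,j$. Adding the four equations gives $\epsilon=0$, and in that case the zero bits are a solution. Apply Lemma 4.1.

Both functors are fully faithful, with one object over $\emptyset$ and two over every other configuration. So any fibrewise bijection between their objects extends to an isomorphism over $\mathscr C(A)$. ∎

**Remark 4.4.** In the terminology of [PW26], $\sigma_1$ is innocent, pseudo-receptive and saturated, and its collapse is $\mathrm{id}_A$. It therefore refutes the collapse theorem of §6.2 of that paper, and the "if" directions of the characterizations in §6.3 and §6.4.

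The gap is in the application of Zorn's lemma in Appendix B there. A partial section is extended by one event, without checking that the new value is consistent with the values already chosen on concurrent events. For $\sigma_1$, the choice $u_0=u_1=v_0=0$ cannot be extended to $b_1$.

The implication from strategies to Street fibrations, on which the profunctor semantics of [PW26] rests, is correct. It is part of Theorem 5.3 below.

## 5 Characterizing strategies

### 5.1 What the Street condition expresses

**Proposition 5.1.** *A pre-strategy $\sigma$ is a Street fibration if and only if $\mathscr C(\lambda)$ is an equivalence of categories.*

*Proof.* (If) By Lemma 3.2, $\mathscr C(\sigma)=\mathscr C(\hat\sigma)\mathscr C(\lambda)$ is an equivalence followed by a fibration.

(Only if) The functor $\mathscr C(\lambda)$ is faithful. Let $c=(x,f)$ be reduced, so that $c=\lambda x\cdot f$. Let $(g:x'\to x,\theta)$ be a pseudo-lift of $c$. Lemma 3.2, applied to $\lambda g$, gives
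$$\lambda x'\approx\lambda x\cdot f\theta=c\cdot\theta .\tag{1}$$
So $\mathscr C(\lambda)$ is essentially surjective.

For fullness, suppose $\lambda x'\approx\lambda x\cdot k$. Let $(g:x''\to x,\ \theta:\sigma x''\cong\sigma x')$ be a pseudo-lift of $(x,k)$. Then
$$\lambda x''\approx\lambda x\cdot k\theta\approx\lambda x'\cdot\theta .$$
Write $n'$ for $x'\supseteq^-[x'^+]$ and $n''$ for $x''\supseteq^-[x''^+]$. The last relation says that $\sigma(n')\theta=\sigma(\varphi n'')$ for some symmetry $\varphi:[x''^+]\cong[x'^+]$. As $n'$ is cartesian, there is a morphism $v:x''\to x'$ over $\theta$. It is invertible, and $gv^{-1}:x'\to x$ lies over $k$. ∎

A *solution* of a configuration $c$ of $\hat S$ is a pair $(x,\beta)$, where $\beta:\lambda x\cong c$ is a symmetry.

**Lemma 5.2.** *Let $\sigma$ be a Street fibration.*

1. *Every $c$ has a solution. A solution of $c$ restricts uniquely to each $c_0\subseteq c$, and extends to each $c_1\supseteq c$.*
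2. *If solutions can be chosen monotonically in $c$, then $\sigma$ is a weak strategy. If moreover each chosen $\beta$ lies over an identity of $A$, then $\sigma$ is a strong strategy.*

*Proof.* By Proposition 5.1 and Lemma 2.1, solutions exist, and $\lambda$ is rigid and reflects symmetries. Rigidity gives restriction.

To extend a solution $(x,\beta)$ of $c$, take any solution $(x_1,\beta_1)$ of $c_1$ and restrict it to a solution $(x_0,\beta_0)$ of $c$. Then $\beta^{-1}\beta_0=\lambda\varphi$ for a symmetry $\varphi:x_0\cong x$. Extend $\varphi$ to $\varphi_1:x_1\cong x_2$. The pair $(x_2,\ \beta_1(\lambda\varphi_1)^{-1})$ is a solution of $c_1$ extending $(x,\beta)$.

For the second part, glue the bijections $\lambda_{|x}^{-1}\beta^{-1}:c\to x$ to a map $r:\hat S\to S$ of event structures. On each $c$, the map $\lambda r$ restricts to the symmetry $\beta^{-1}$. So $\lambda r$ preserves symmetries and $\lambda r\sim\mathrm{id}$. Since $\lambda$ reflects symmetries, $r$ preserves them, and $\lambda r\lambda\sim\lambda$ gives $r\lambda\sim\mathrm{id}$. Finally $\sigma r=\hat\sigma\lambda r\sim\hat\sigma$, with equality if each $\beta$ lies over an identity. ∎

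### 5.2 Weak and strong strategies

**Theorem 5.3 (Strategies as ordered fibrations).** *Let $\sigma:S\to A$ be any pre-strategy.*

1. *It is a weak strategy if and only if it is an ordered Street fibration.*
2. *It is a strong strategy if and only if it is an ordered Grothendieck fibration.*

*Proof.* (Only if) A weak (resp. strong) strategy is weakly (resp. strongly) equivalent to $\hat\sigma$. Apply Lemmas 3.2 and 2.3.

(If) For each reduced problem $c$, take the chosen pseudo-lift $(g:x'\to x,\theta)$. By (1), there is a solution $(x',\beta)$ of $c$ with $\beta$ over $\theta$. The bijection $\beta$ is determined by $x'$, $c$ and $\theta$, so these solutions are monotone in $c$. Apply Lemma 5.2. ∎

The "only if" argument applies to any equivalence between $\sigma$ and $cc_A\odot\sigma$. So if there is such an equivalence, the canonical map is part of one.

We recall saturation from [CCW14] and [PW26, §6.1]. The pre-strategy $\mathrm{sat}(\sigma)$ has configurations $(x,\ \theta:\sigma x\cong y)$, lying over $y$. The map $x\mapsto(x,\mathrm{id})$ is a weak equivalence $\sigma\to\mathrm{sat}(\sigma)$, whose pseudo-inverse is the first projection. One calls $\sigma$ *saturated* if this map is part of a strong equivalence. The pre-strategy $\mathrm{sat}(\sigma)$ is always saturated.

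**Corollary 5.4.** *A pre-strategy is a strong strategy if and only if it is a saturated weak strategy. Every ordered Grothendieck fibration is saturated.*

*Proof.* Being saturated means having a map $\mathrm{sat}(S)\to S$ that commutes strictly with the maps to $A$ and is homotopic to the first projection. By gluing, this amounts to a monotone choice of strict lifts of symmetries. An ordered Grothendieck fibration has such a choice.

Conversely, such a choice turns monotone pseudo-lifts $(g,\theta)$ into monotone strict lifts: precompose $g$ with the chosen lift of $\theta^{-1}$. ∎

The word "ordered" cannot be replaced by an efficiently checkable condition, unless P = NP.

**Corollary 5.5.** *For finite pre-strategies, given by listing the configurations and symmetries of $S$ and $A$, being a weak strategy is NP-complete. So is being a strong strategy.*

*Proof.* There are polynomially many problems and Scott morphisms, so a monotone choice of lifts is a certificate.

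For hardness, view a graph as a game with trivial symmetry and one negative event per vertex. Its configurations are the empty set, the vertices and the edges. Let $S$ have events $(v,i)$ for $i\in\{1,2,3\}$, and as configurations the proper colourings of these sets. The projection is open, and its sections are the proper 3-colourings of the graph. Apply Lemma 4.1. ∎

## 6 Schedulable games

**Definition 6.1.** Let $T$ be an event structure with polarity. A *schedule* on $T$ is a well-order $\prec$ extending $<$, together with an initial segment $B$ consisting of positive events. For every $e\notin B$, we require that the set
$$N(e)=\{d\preceq e\mid\{d,e\}\text{ is consistent}\}$$
be finite and consistent, and that its positive events all lie in $[e]$.

A game $A$ is *schedulable* if there are an event structure $T$ with a schedule and polarity-preserving maps
$$A\xrightarrow{\ h\ }T\xrightarrow{\ \pi\ }A$$
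with $\pi$ rigid and $\pi h\sim\mathrm{id}_A$. No symmetry on $T$ is involved.

Each $N(e)$ is down-closed, hence a configuration. If $A$ has trivial symmetry, then $h$ is an embedding along which the schedule restricts. In that case $A$ is schedulable exactly when it has a schedule itself.

**Theorem 6.2.** *The following are equivalent for a game $A$.*

1. *Every Street fibration over $A$ is a weak strategy.*
2. *Every saturated Street fibration over $A$ is a strong strategy.*
3. *Every Grothendieck fibration over $A$ is a weak strategy.*
4. *$A$ is schedulable.*

*Proof.* Corollary 5.4 gives $1\Rightarrow2$. For $2\Rightarrow1$, pass to $\mathrm{sat}(\sigma)$ and use Lemma 2.3 and Theorem 5.3. The implication $1\Rightarrow3$ is immediate, and $3\Rightarrow4$ is proved in Appendix B. Here we prove $4\Rightarrow1$.

Let $\sigma$ be a Street fibration. Consider pairs $(t,c)$, where $t$ is a configuration of $T$ and $c$ is a configuration of $\hat S$ over $\pi t$. We shall choose a solution of $c$ for each pair, monotonically in the pair.

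This is enough. Let $\alpha_y:\pi hy\cong y$ be the symmetry given by the homotopy. For $c$ over $y$, take the solution attached to $(hy,\ c\cdot\alpha_y)$, and compose it with the symmetry $c\cdot\alpha_y\cong c$ over $\alpha_y$. The result is monotone in $c$, so Lemma 5.2 applies.

*The initial segment.* Suppose $t\subseteq B$, and write $c=(x,f)$. Then $f$ is total, since $\pi t$ has only positive events. The range of a pseudo-lift of $c$ is a sub-configuration of $x$ lying over the range of $f$. As $c$ is reduced, this sub-configuration is all of $x$. So $f$ is a symmetry. Since $c=\lambda x\cdot f$, there is a solution $(x,\beta)$ with $\beta$ over $f^{-1}$. We choose it. These choices are monotone.

*The inductive step.* Let $e\notin B$. Suppose monotone choices have been made for all pairs $(t,c)$ in which every event of $t$ precedes $e$. Put $N=N(e)$ and $N_0=N\setminus\{e\}$.

We claim that each $c=(x,f)$ over $\pi N$ has a sub-configuration $c^\downarrow$ over $\pi N_0$. If $e$ is positive, this follows from the proof of Lemma 3.2. If $e$ is negative, it suffices to show that $\pi e$ is outside the domain of $f$.

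Suppose instead that $f(\pi e)=\sigma s$ with $s\in x$. Since $c$ is reduced, there are $s'\in x$ and a positive $p\in N$ with $s\le s'$ and $\sigma s'=f(\pi p)$. The schedule gives $p<e$. Both $\pi$ and $f$ preserve the order, so $\sigma s'<\sigma s$. Hence $s'<s$, a contradiction. This proves the claim.

For each $c$ over $\pi N$, extend the solution chosen for $(N_0,c^\downarrow)$ to a solution of $c$, using Lemma 5.2.

Now let $(t,c)$ be any pair in which $e$ is the $\prec$-greatest event of $t$. Then $t\subseteq^-N$, since the positive events of $N$ lie in $[e]$. By the proof of Lemma 3.2, $c$ has a unique extension $c^\uparrow$ over $\pi N$. We attach to $(t,c)$ the restriction of the solution just chosen for $c^\uparrow$.

To check monotonicity, let $(t_1,c_1)\subseteq(t,c)$. If $e\in t_1$, then $c_1^\uparrow=c^\uparrow$ by uniqueness. Otherwise $(t_1,c_1)\subseteq(N_0,(c^\uparrow)^\downarrow)$, and the induction hypothesis applies. In both cases the two solutions are restrictions of the solution for $c^\uparrow$. ∎

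**Example 6.3.**

- A game whose configurations are chains is schedulable, whatever its symmetry. Order the events by the size of $[e]$, so that $N(e)=[e]$. The characterization of [PW26] therefore holds for sequential tree games.
- A game with only positive events is schedulable: take $B$ to be everything.
- Suppose all events are negative, and causality and symmetry are trivial. For finite games, a schedule is an elimination ordering, and we recover the acyclicity condition of [Vor62, BFMY83]. A conflict-free game of this kind is schedulable if and only if it is countable.
- A game is not schedulable if it has two concurrent positive events, one of which lies above a negative event (Lemma B.2). This happens whenever Opponent can open two concurrent threads and Player can answer both.

## 7 Thin strategies

The embedding of thin games in [PW26, §8] needs thin strategies [CCW19] to be weak strategies. By Theorem 4.3, this does not follow merely from their being Street fibrations. It is nevertheless true.

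A thin game has a sub-symmetry $\widetilde A_+$ that is closed under positive extensions within the symmetry of $A$. A thin strategy $\sigma$ is receptive, so each extension $\sigma x\subseteq^-y$ lifts to an extension of $x$. It sends only identities into $\widetilde A_+$. It is also innocent and pseudo-receptive, and hence a Street fibration by the lifting argument of [PW26, §6.4], which does not use the collapse.

**Proposition 7.1.** *Thin strategies are weak strategies.*

*Proof.* Call a solution $(x,\beta)$ *normal* if $\hat\sigma\beta\in\widetilde A_+$. Two normal solutions of $c$ differ by $\lambda\varphi$ for some symmetry $\varphi$ with $\sigma\varphi\in\widetilde A_+$, so they are equal. Restrictions of normal solutions are normal. By Lemma 5.2, it remains to prove that normal solutions exist, which we do by induction on $c$.

Along a positive extension, every extension of a normal solution is normal. Now let $c\subseteq^-c'$ lie over $y\subseteq^-y'$, and let $(x,\beta)$ be a normal solution of $c$, with $\beta$ over $\theta:\sigma x\cong y$. Extend $\theta$ within $\widetilde A_+$ to $\theta':y''\cong y'$. By receptivity, extend $x$ to $x'$ over $y''$.

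Write $n$ for $y''\supseteq^-\sigma x$. Then
$$\lambda x'=\lambda x\cdot n\approx c\cdot\theta n=c'\cdot\theta' .$$
So $c'$ has a solution over $\theta'$, and it is normal. ∎

## 8 Conclusion

Weak and strong strategies both have fibrational descriptions, with no restriction on games or symmetries, once the inclusion order is retained. Without that order, neither class can be recovered from the Scott functor. The Street condition alone says that the unit law holds on categories of configurations, and it guarantees the unit law for event structures exactly over the schedulable games.

We have not classified the games over which every Grothendieck fibration is a *strong* strategy. Theorem 6.2 shows that they are schedulable, and settles the question when the symmetry of the game is trivial.

## A The composite with copycat

We use the copycat strategy of [CCW14]. Its configurations are the Scott morphisms $f:y\to z$, ordered by $\subseteq$ and lying over $z\parallel y$. Its symmetries are the pairs of symmetries of $A$ that form commuting squares. The causal order on $z\parallel y$ is generated by the orders of $z$ and $y$, together with $f(b)<b$ for positive $b$ and $b<f(b)$ for negative $b$ in the domain of $f$. For trivial symmetry, as in §4, this is the ordinary copycat of [RW11].

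*Proof of Lemma 3.1.* The interaction is a pseudo-pullback [PW26, §2.1, §5.2]. Its configurations are the tuples
$$(x,\quad\theta:\sigma x\cong z,\quad f:y\to z,\quad\psi:y'\cong y)$$
whose combined causal relation is acyclic. Let $F=\sigma_{|x}^{-1}\theta^{-1}f\psi:y'\rightharpoonup x$. The combined relation lives on $x\sqcup y'$. It is generated by the two orders, with $F(b)<b$ for positive $b$ and $b<F(b)$ for negative $b$.

This relation is always acyclic. Choose a linear extension of $x$. Insert each $b$ in the domain of $F$ just after $F(b)$ if it is positive, and just before $F(b)$ if it is negative. Then append the rest of $y'$ in causal order. The result is a linear extension, because $F$ preserves the order and has a down-closed domain.

After hiding, the configurations correspond to the tuples in which every event of $x$ lies below an event of $y'$. The only links from $x$ to $y'$ end at positive events. So the condition is $x=[F(y'^+)]$, which says that $(x,\theta^{-1}f\psi)$ is reduced.

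Let $\hat S$ be the substructure whose configurations have $\theta$ and $\psi$ identities, with the restricted symmetry. These configurations are the reduced problems. The assignment
$$(x,\theta,f,\psi)\longmapsto(x,\mathrm{id},\theta^{-1}f\psi,\mathrm{id})$$
is monotone and preserves $y'$. It sends each configuration to a symmetric one, by the identity on $x\parallel y'$. It therefore glues to a retraction onto $\hat S$ that commutes with the maps to $A$ and is homotopic to the identity. The retraction shows that the restricted symmetry has the extension property, and it makes the inclusion of $\hat S$ a strong equivalence.

By the descriptions of pseudo-pullbacks and hiding, a symmetry $(x',f')\cong(x,f)$ over $\chi$ exists exactly when $f\chi=\sigma(\varphi)f'$ for some $\varphi:x'\cong x$. This is the condition $(x',f')\approx(x,f)\cdot\chi$.

Finally, the unit map sends $x$ to the visible part of the interaction $(x,\mathrm{id},\mathrm{id},\mathrm{id})$, which is $\mathrm{red}(x,\mathrm{id})$. ∎

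## B Constructing a schedule

Throughout this appendix we assume that every Grothendieck fibration over $A$ is a weak strategy. We prove that $A$ is schedulable.

### B.1 Colourings and covers

A *labelling system* on an event structure $E$ is a nonempty set of partially labelled configurations, closed under restriction to sub-configurations. Its members are the configurations of a new event structure. The events of this structure are the members based on some $[e]$, ordered by restriction. A finite set of them is consistent if they are all restrictions of one member. Forgetting the labels is a rigid map to $E$.

Fix a set of colours and some forbidden pairs of distinct colours. Let $P$ come from the labelling system on $A$ that colours all positive events of a configuration, never using both colours of a forbidden pair. The symmetries of $P$ are the colour-preserving symmetries of $A$. Every problem for $P\to A$ has exactly one strict lift, obtained by pulling the colours back. So $\mathscr C(P)\to\mathscr C(A)$ is a discrete fibration.

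A *cover* is an open map $\gamma:U\to P$. We give $U$ all the bijections between configurations that $\gamma$ sends to symmetries. By Lemma 2.1, $\mathscr C(\gamma)$ is fully faithful, and it is surjective on objects. So the composite $\sigma:U\to P\to A$ is a Grothendieck fibration, and by assumption it is a weak strategy.

A *gap* is a pair $(x,y)$ with $x\in\mathscr C(U)$ and $\sigma x\subseteq^-y$. The colours of $x$ make $y$ a configuration of $P$.

**Lemma B.1.** *For every cover there are bijections $b_{x,y}$ from $y$ onto configurations of $U$, monotone in the gap $(x,y)$, such that each $\gamma b_{x,y}$ is a symmetry of $P$.*

*Proof.* By Theorem 5.3, we may choose pseudo-lifts $(g:x'\to x,\theta)$ of the problems $y\supseteq^-\sigma x$ monotonically. Put $b_{x,y}=\sigma_{|x'}^{-1}\theta^{-1}$. This preserves colours, because $g$ does and is defined on all positive events. ∎

### B.2 Concurrent positive events

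Call an event $d\in A$ *exposed* if there are $e\le d$ and a negative event $a$ such that $\{e,a\}$ is consistent and $e\not<a$. Negative events are exposed, by taking $e=a=d$. The exposed events form an upper set. Symmetries preserve exposure: restrict the symmetry to $[e]$, then extend it to $[\{e,a\}]$.

**Lemma B.2.** *No exposed positive event is concurrent with a positive event.*

*Proof.* Suppose $p$ and $q$ are concurrent and positive, and that $e,a$ witness the exposure of $p$. We may assume $e$ is positive: otherwise replace the pair $(e,a)$ by $(p,e)$.

Use the colours $\ast,\mathsf e,\mathsf p_0,\mathsf p_1,\mathsf q_0,\mathsf q_1$, and forbid the pairs $\{\mathsf p_0,\mathsf p_1\}$ and $\{\mathsf q_0,\mathsf q_1\}$. The *$(i,j)$-colouring* gives $p$ the colour $\mathsf p_i$ and $q$ the colour $\mathsf q_j$. It gives $e$ the colour $\mathsf e$ if $e\ne p$, and all other positive events the colour $\ast$.

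*Case 1: $q<a$.* Here $q\not\le e$ and $e\not\le a$, so $e$ is concurrent with both $q$ and $a$. We may thus replace $p$ by $e$. We may also take $a$ minimal among the negative events of $[a]$ above $q$; it remains concurrent with $p$.

Define a labelling system on $P$ as follows.

- All events coloured $\mathsf p_0$ or $\mathsf p_1$ carry a common bit $u$.
- All negative events above an event coloured $\mathsf q_0$ or $\mathsf q_1$ carry a common bit $v$.
- If both kinds of event occur, and the colours present are $\mathsf p_i$ and $\mathsf q_j$, then $u+v=ij$ in $\mathbb Z/2$.

Other events carry no label. The equation can be solved for whichever bit is not yet fixed, so this system is a cover.

Let $y=[\{p,a\}]$. Let $x_{ij}$ be $y\setminus\{a\}$ with the $(i,j)$-colouring and $u=0$. The only labelled event of $x_{ij}$ is $p$. The gap $(x_{ij},y)$ contains the gaps
$$(x_{ij}|_{[p]},\ [p])\qquad\text{and}\qquad(x_{ij}|_{[a)},\ [a]).$$
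The first depends only on $i$, and the second only on $j$. By Lemma B.1, the image of $p$ under $b_{x_{ij},y}$ carries a bit $u_i$ independent of $j$. Likewise the image of $a$ carries a bit $v_j$ independent of $i$. The two images lie in one configuration, so $u_i+v_j=ij$ for all $i,j$. Adding these equations gives a contradiction.

*Case 2: $q\not<a$.* Define a labelling system on $P$ as follows.

- All events with a colour other than $\ast$, and all negative events $d$ with $|[d]|=|[a]|$, carry a common *modulus* $k\in\{2,3\}$.
- The events coloured $\mathsf p_i$ also carry a common $u\in\mathbb Z/k$.
- The events coloured $\mathsf q_j$ also carry a common $v\in\mathbb Z/k$.
- If both $\mathsf p_i$ and $\mathsf q_j$ occur, then $u-v=ij$ in $\mathbb Z/k$.

This is again a cover. The configuration $[a)$ contains none of $e,p,q$. Coloured by $\ast$, it therefore carries no labels, and it defines a single gap $([a),[a])$. Let $k_0$ be the modulus of the image of $a$ for this gap. Let $k$ be the other element of $\{2,3\}$.

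Fix $i$, $j$ and $u\in\mathbb Z/k$, and put $v=u-ij$. These data colour and label every configuration $y$ of $A$, giving a gap $G(y)$ whose two components both lie over $y$. We have
$$([a),[a])\ \subseteq\ G([\{e,a\}])\ \supseteq\ G([e])\ \subseteq\ G([\{p,q\}]).$$
All moduli in a configuration agree, and the bijections of Lemma B.1 are monotone. So the image of $e$ has modulus $k_0$. Hence so do the images of $p$ and $q$ for the gap $G([\{p,q\}])$.

The gap $G([p])$ depends only on $(i,u)$, and $G([q])$ only on $(j,v)$. So the images of $p$ and $q$ carry values $\bar u(i,u)$ and $\bar v(j,v)$ in $\mathbb Z/k_0$, and
$$\bar u(i,u)-\bar v(j,\,u-ij)=ij\qquad\text{for all } i,j\in\{0,1\},\ u\in\mathbb Z/k .$$
Sum over $u$, and then take the alternating sum over $i$ and $j$. The left side cancels, leaving $0=k$ in $\mathbb Z/k_0$. This is impossible, since $\{k,k_0\}=\{2,3\}$. ∎

The unexposed events are positive and form a down-closed set. Lemma B.2 has two consequences.

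**(a)** The exposed positive events of a configuration form a chain.

**(b)** If $p$ is unexposed, $d$ is exposed, and $\{p,d\}$ is consistent, then $p<d$.

For (b), if $d$ is negative, then $p\not<d$ would expose $p$. If $d$ is positive, then it is not concurrent with $p$, and $d\le p$ would expose $p$.

We call an event of $P$, or of a cover, exposed if its image in $A$ is exposed. The projections are rigid, so (a) and (b) hold in these structures too.

### B.3 A free cover

From now on we use two colours, $0$ and $1$, with no forbidden pair. We build a cover in stages, in the manner of the small object argument [Qui67].

Let $U_0$ be the restriction of $P$ to its unexposed events. Suppose $\gamma:U_n\to P$ is given and rigid. Consider each configuration $x$ of $U_n$ and each exposed $d\notin\gamma x$ such that $\gamma x\cup\{d\}$ is a configuration. Add a fresh event $s$ over $d$. Its causes are the events of $x$ over $[d)$, and the new consistent sets are the subsets of $x\cup\{s\}$. This defines $U_{n+1}$, with $\gamma$ still rigid. Let $U=\bigcup_nU_n$.

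The map $\gamma:U\to P$ is open. Extensions by an exposed event lift by construction. If $\gamma x$ extends by an unexposed event, then $x\subseteq U_0$ by (b), and the extension lifts within $U_0$.

Well-order $U$ by stages, ordering $U_0$ compatibly with causality. No stage creates new consistent sets of older events, and events added at the same stage are pairwise inconsistent. So for $s\notin U_0$, the set $N(s)$ is the finite configuration $x\cup\{s\}$ used to create $s$.

**Lemma B.3.** *There is a map $\mu:P\to U$ with $\gamma\mu\sim\mathrm{id}_P$.*

*Proof.* For each configuration $z$ of $P$, we choose a configuration $x(z)$ of $U$ over $[z^+]$.

If $z$ has no exposed positive event, put $x(z)=z^+\subseteq U_0$. Otherwise, by (a) and (b), we have $[z^+]=[p]$, where $p$ is the greatest exposed positive event of $z$. Put $x(z)=x_p$. Here $x_p$ is an extension of $x([p))$ lying over $[p]$. It exists by openness, and is chosen once for each $p$, by induction on $|[p]|$.

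We check that $z_1\subseteq z_2$ implies $x(z_1)\subseteq x(z_2)$, by induction on $|z_2|$. This is clear if $z_2$ has no exposed positive event. Otherwise let $p$ be its greatest one. If $p\in z_1$, both configurations equal $x_p$. If not, then $[z_1^+]\subseteq[p)$, and
$$x(z_1)=x([z_1^+])\subseteq x([p))\subseteq x_p .$$

Let $y$ be the image of $z$ in $A$. The gap $(x(z),y)$ is monotone in $z$, and it colours $y$ as $z$. The bijections of Lemma B.1 therefore glue to the required map. ∎

### B.4 The schedule

Call a pair $(s,s')$ of events of $U$ *bad* if $s$ is positive, $s'\notin U_0$, $s\prec s'$ and $s\not<s'$. The configurations of $U$ that contain no bad pair are closed under sub-configurations. They are thus the configurations of an event structure $T$. Let $\pi:T\to A$ be the restriction of $\sigma$, which is rigid.

*The order $\prec$ is a schedule on $T$, with initial segment $U_0$.* Let $s\in T\setminus U_0$. The set $N(s)$ computed in $T$ is a down-closed subset of the one computed in $U$. So it is a finite configuration of $U$. Its positive events lie in $[s]$, since otherwise one of them would form a bad pair with $s$.

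If it contained a bad pair $(s_1,s_2)$, then $s_1\le s$. This pair would then lie in $[\{s_2,s\}]$, which is a configuration of $T$, a contradiction. So $N(s)$ is consistent in $T$.

*The map $h$.* We colour the positive events $p$ of $A$ by induction on $|[p]|$. The colours already chosen on $[p)$ determine two events $p^0,p^1$ of $P$ over $p$. Their images under $\mu$ are distinct, as they have different colours. Give $p$ the colour whose image is later for $\prec$.

This colouring defines a section $\kappa:A\to P$. Put $h=\mu\kappa$, so that $\sigma h\sim\mathrm{id}_A$. It remains to show that $hy$ contains no bad pair, for any configuration $y$ of $A$.

Suppose $(hp,hd)$ is bad, with $p,d\in y$. The bijection $y\to hy$ is an order-isomorphism that preserves and reflects exposure. So $d$ is exposed and concurrent with $p$. By (b), $p$ is exposed.

Since $p$ is maximal in $[\{p,d\}]$, both $p^0$ and $p^1$ are consistent with $\kappa d$. By the choice of colour,
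$$\mu p^0,\ \mu p^1\ \preceq\ hp\ \prec\ hd .$$
Thus $\mu p^0$ and $\mu p^1$ both lie in the configuration $N(hd)$ of $U$. They are distinct exposed positive events. Their down-closures both have size $|[p]|$, so they are incomparable. This contradicts (a).

Hence $h$ is a map $A\to T$ with $\pi h\sim\mathrm{id}_A$, and $A$ is schedulable. This completes the proof of Theorem 6.2. ∎
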